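\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
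\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Radial variation of harmonic functions]{Radial variation of harmonic functions on domains in Euclidean spaces and Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Jones--M\"uller inequality for the radial variation of a harmonic Bloch function on the unit ball of $\Rn$ holds on a set of directions of full Hausdorff dimension. In particular, for every conformal map $f$ of the disc, $\int_0^1|f''(r\xi)|\ud r$ is finite on a set of dimension one. We also prove Bourgain's theorem on the variation of positive harmonic functions on all bounded NTA domains in $\Rn$ and in the Heisenberg groups $\Hn$, with full dimension on Lipschitz and chord-arc domains. Finally, we extend Bourgain's theorem to quasilinear equations with measurable coefficients.

This strengthens results of Bourgain, Jones--M\"uller, Mozolyako--Havin, M\"uller--Riegler and Fromherz.
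\end{abstract}

\maketitle

\section{Introduction}

The radial variation $\int_0^1|\nabla u(r\xi)|\ud r$ of a harmonic function is more delicate than its radial limit or its square function. Rudin~\cite{ru} found a bounded analytic function in the disc whose radial variation is infinite almost everywhere. Nevertheless, Bourgain~\cite{bo1,bo2} proved that the radial variation of a positive harmonic function in the disc is finite on a set of Hausdorff dimension one. Two problems grew out of this theorem.

The first is to find the domains and equations for which it holds. Half-spaces were treated by O'Neill~\cite{on2} and $C^2$ domains by Mozolyako--Havin~\cite{mh}. On Lipschitz domains, M\"uller--Riegler~\cite{mr2} found a point of finite variation in every surface ball, and Fromherz--M\"uller--Riegler~\cite{fmr} added estimates of the dimension. Recently Fromherz~\cite{fr} obtained full dimension on $C^{1,\mathrm{Dini}}$ domains, for the larger variational integral of Jones. To our knowledge, full dimension was open on Lipschitz domains, and even the existence of one point of finite variation was open on NTA domains, for sub-Laplacians and for quasilinear equations in space.

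The second problem concerns Bloch functions. Anderson~\cite{and} conjectured that for each conformal map $f$ of the disc, $f''$ is integrable along some radius. Jones--M\"uller~\cite{jm} proved this by showing that every harmonic Bloch function $b$ satisfies
\begin{equation}\label{eq:JM}
 \sup_{0<r<1}\Big(b(r\xi)+\ep\int_0^r|\nabla b(s\xi)|\ud s\Big)<\infty
\end{equation}
for some $\ep>0$ and some direction $\xi$. M\"uller--Riegler~\cite{mr1} extended their theorem to the ball of $\Rn$. The question whether such directions form a set of full dimension goes back to~\cite{jm,on1}. O'Neill~\cite{on1} answered it for a special class of Bloch functions in the disc, and Nicolau~\cite{ni} proved full-dimension results with the area function in place of the variation. As far as we know, the general case has remained open, also in the disc.

We address both problems with the scheme that Adamowicz--Grysz\'owka~\cite[Section 5]{ag}, following Jerison--Kenig~\cite{jk}, use to bound the square function on NTA domains in $\Hn$. There, the Riesz representation of $u^2$ controls $\int|\nabla u|^2G$, a Dahlberg-type estimate replaces the Green function $G$ by the harmonic measure of a surface ball, and Fubini's theorem produces an integral over cones. By Rudin's example, this cannot work for the first power of $|\nabla u|$ and harmonic measure. We therefore run the same three steps for a random walk that \emph{depends on $u$} and is slightly biased towards its smaller values.

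We now state the results. Let $\G$ be $\Rn$, $n\geq2$, or $\Hn$, $n\geq 1$, with homogeneous dimension $Q=n$ or $Q=2n+2$, respectively. Let $\Om\subset\G$ be a bounded NTA domain, $\delta(x):=d(x,\partial\Om)$, and let $x_0\in\Om$ be a point where $\delta$ is maximal. We write $\om=\om^{x_0}$ for harmonic measure, $K(x,\cdot)=\mathrm d\om^x/\mathrm d\om$, and
\[
 \Gamma_a(\xi):=\{x\in\Om: d(x,\xi)<a\delta(x)\},\qquad \Delta_x:=B(x,2\delta(x))\cap\partial\Om .
\]
The \emph{conical variation} and the \emph{Jones integral} of $u$ at $\xi\in\partial\Om$ are
\[
 V_au(\xi):=\int_{\Gamma_a(\xi)}|\nabla u|\,\delta^{1-Q}\ud x,\qquad
 Ju(\xi):=\int_\Om|\nabla u(x)|\,K(x,\xi)\,\frac{\om(\Delta_x)}{\delta(x)^{Q-1}}\ud x .
\]
On a Euclidean $C^{1,\mathrm{Dini}}$ domain the last quotient is comparable to $1$, so $Ju$ is comparable to the integral studied in~\cite{mr1,fr}. We call $\xi$ a \emph{Bourgain point} of a harmonic function $u$ if $Ju(\xi)$ and all $V_au(\xi)$, $a>1$, are finite. By interior estimates, $u$ then has finite variation along every nontangential curve ending at $\xi$.

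For the dimension bounds we assume that there are $C,\tau>0$ such that
\begin{equation}\label{eq:R}
 \om(U)\leq C\,(Nr^{Q-1})^{\tau}\quad\text{whenever $U$ is a union of $N$ surface balls of radius $r$.}
\end{equation}
This holds on Lipschitz and chord-arc domains in $\Rn$ and on ADP domains in $\Hn$, see Section~\ref{sec:dom}.

\begin{theorem}[Variation of positive harmonic functions]\label{thm-pos}
Let $\Om\subset\G$ be a bounded NTA domain and let $u$ be positive and harmonic in $\Om$. Then there is a doubling probability measure $\nu$ on $\partial\Om$ such that
\[
 \int_{\partial\Om}(V_au+Ju)\ud\nu\leq C(\Om,a)\,u(x_0)\qquad\text{for all }a>1 .
\]
In every surface ball the Bourgain points of $u$ form a set of Hausdorff dimension at least $s(\Om)>0$. If~\eqref{eq:R} holds, this dimension is at least $Q-1$.
\end{theorem}

The last assertion fails without some assumption on $\om$, see Remark~\ref{rem-wolff}. Section~\ref{sec:bloch} contains our main result. Recall that a harmonic function $b$ is a \emph{Bloch function} if $\delta|\nabla b|$ is bounded.

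\begin{theorem}[Dimension of the Jones--M\"uller set]\label{thm-bloch}
For $n\geq2$ there are $\ep_n,C_n>0$ with the following property. If $b$ is a harmonic Bloch function on the unit ball of $\Rn$ and $0<\ep\leq\ep_n$, then in every spherical cap the points $\xi$ satisfying~\eqref{eq:JM} form a set of Hausdorff dimension at least
\[
 n-1-C_n\ep^2 .
\]
Hence the points that satisfy~\eqref{eq:JM} for some $\ep>0$ have dimension $n-1$ in every cap.
\end{theorem}

The order $\ep^2$ is optimal in the disc, see Example~\ref{ex-sharp}. Theorem~\ref{thm-bloch2} gives a version on NTA domains in $\G$. For conformal maps we obtain the following strong form of Anderson's conjecture.

\begin{cor}\label{cor-and}
If $f$ is a conformal map of the unit disc into $\mathbb C$, then the set of $\xi$ with $\int_0^1|f''(r\xi)|\ud r<\infty$ has Hausdorff dimension one in every arc of the unit circle.
\end{cor}

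The last result, proved in Section~\ref{sec:nonlin}, shows that Bourgain's theorem needs neither linearity nor regularity of the coefficients.

\begin{theorem}\label{thm-nonlin}
Let $\Om\subset\G$ be a bounded NTA domain, $1<p<\infty$, and let $u$ be a positive $\A$-harmonic function in $\Om$. Then there is a doubling probability measure $\nu$ on $\partial\Om$ such that $\int V_au\ud\nu\leq C_a\,u(x_0)$ for all $a>1$. In every surface ball, the points at which all $V_au$ are finite form a set of Hausdorff dimension at least $s>0$. Apart from the dependence of $C_a$ on $a$, the constants depend only on $\Om$, $p$ and the ellipticity constant.
\end{theorem}

Several ingredients have a history. Perturbing a reproducing kernel in a direction determined by $u$ is the idea behind~\cite{bo1,bo2,mh,mr2}, where it is applied to the semigroup of vertical translations. Proposition~\ref{prop-dahl} adapts the box argument of Bass--Burdzy~\cite{bb}, see also~\cite{ai}. Lemma~\ref{lem-anc} is an inequality of the type introduced by Ancona~\cite{anc}. The walk of Section~\ref{sec:nonlin} is akin to the tug-of-war with noise of Peres--Sheffield~\cite{ps}. We prove everything that we need about the walks.

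\section{Preliminaries}

This section fixes the notation and lists the known facts that we use. Unless stated otherwise, constants may depend on $\G$, on $\Om$, on an aperture $a$ and on the structure constants of the equation or walk at hand. They never depend on the solution.

\subsection{Euclidean spaces and Heisenberg groups}\label{sec:groups}
We use the model $\Hn=\mathbb C^n\times\R$ with the product $(z,t)(z',t')=(z+z',t+t'+2\operatorname{Im}\sum z_i\overline{z_i'})$ and the norm $\|(z,t)\|=(|z|^4+t^2)^{1/4}$. There $\nabla$ is the horizontal gradient, and ``harmonic'' refers to the sub-Laplacian. In $\Rn$ these notions have their usual meaning and every rectifiable curve is horizontal. In both cases $d(x,y)=\|y^{-1}x\|$, $\mathsf D_r$ is the dilation by $r$, balls $B(x,r)$ are open, and $|B(x,r)|=cr^Q$. Hausdorff dimension is taken with respect to $d$. The shortest horizontal curve from $x$ to $y$ has length between $d(x,y)$ and $C_0d(x,y)$.

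Let $\psi(z):=\chi(\|z\|)\big|\nabla\|z\|\big|^2$, where $0\leq\chi\in C_c^\infty(0,\frac1{4C_0})$ is chosen so that $\int\psi=1$, and put $\phi:=\psi*\psi$. The mean value inequality \cite[Chapters 5 and 8]{blu}, applied twice, gives
\begin{equation}\label{eq:mvp}
 \int v(x\,\mathsf D_rz)\phi(z)\ud z\leq v(x)
\end{equation}
for continuous superharmonic $v$ in $B(x,r)$, with equality for harmonic $v$. The function $\phi$ is smooth and supported in $B(0,\frac1{2C_0})$, and $\phi(0)=\int\psi^2>0$. We fix $\kappa\in(0,\frac1{16}]$ such that $\phi\geq\phi(0)/2$ on $B(0,4\kappa)$.

\subsection{Geometry of domains}\label{sec:dom}
A bounded domain is NTA if it satisfies the interior and exterior corkscrew conditions and the Harnack chain condition, see~\cite{jk,cg}. After a dilation we assume that $\delta(x_0)=1$. Let $\hat x$ denote a point of $\partial\Om$ nearest to $x$, and set
\[
 \Delta(\xi,r):=B(\xi,r)\cap\partial\Om,\quad B_x:=B(x,\kappa\delta(x)),\quad \mathrm dm:=\delta^{-Q}\ud x,\quad
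 \rho(x,y):=2+\frac{d(x,y)}{\min\{\delta(x),\delta(y)\}} .
\]
Note that $m(B_x)\approx1$. We use the NTA conditions in the following standard form, with a constant $M=M(\Om)$.
\begin{itemize}
\item[(N1)] For $\xi\in\partial\Om$ and $0<r\leq1$ there is $A_r(\xi)\in\Om$ with $d(A_r(\xi),\xi)\leq r$ and $\delta(A_r(\xi))\geq r/M$.
\item[(N2)] $|B(\xi,r)\setminus\Om|\geq r^Q/M$ for all $\xi\in\partial\Om$ and $r>0$.
\item[(N3)] Any $x,y\in\Om$ are joined by a chain $x=z_0,\dots,z_N=y$ with $z_{i+1}\in B_{z_i}$ and $1\leq N\leq M\log\rho(x,y)$.
\end{itemize}

A measure $\nu$ on $\partial\Om$ is \emph{doubling} if $0<\nu(\Delta(\xi,2r))\leq C\nu(\Delta(\xi,r))$ for all $\xi\in\partial\Om$ and $r>0$. For $r\leq1$ and a small constant $c$, the connected annulus $B(\xi,2r)\setminus B(\xi,cr)$ meets both $\Om$ and its complement, by (N1) and (N2). Thus $\partial\Om$ is uniformly perfect. By \cite[Chapter 13]{he}, every doubling probability measure on it satisfies
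\begin{equation}\label{eq:frost}
 \nu(\Delta(\xi,r))\leq Cr^s ,
\end{equation}
where $s>0$ depends only on $\Om$ and the doubling constant. In particular, sets of positive $\nu$-measure have dimension at least $s$.

On Lipschitz domains, and more generally on chord-arc domains (NTA domains with Ahlfors regular boundary) in $\Rn$, harmonic measure is an $A_\infty$ weight with respect to surface measure $\sigma$, see~\cite{da,dj}. Hence $\om(U)\leq C\sigma(U)^\tau$, which gives~\eqref{eq:R}. An ADP domain in $\Hn$ is an NTA domain with the uniform outer ball condition. Comparison with the fundamental solution centered in the outer ball shows that its Green function satisfies $G(x_0,\cdot)\lesssim\delta$ near $\partial\Om$. Since $\om(\Delta(\xi,r))\approx r^{Q-2}G(x_0,A_r(\xi))$ for small $r$ by \cite[Theorem 1]{cg}, condition~\eqref{eq:R} holds with $\tau=1$.

\subsection{Harmonic and $\A$-harmonic functions}
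Let $1<p<\infty$ and let $\A$ be a Carath\'eodory map with $\langle\A(x,\zeta),\zeta\rangle\geq\Lambda_0^{-1}|\zeta|^p$ and $|\A(x,\zeta)|\leq\Lambda_0|\zeta|^{p-1}$. A continuous function $u$ with $\nabla u\in L^p_{loc}$ is \emph{$\A$-harmonic} if $\int\langle\A(x,\nabla u),\nabla\varphi\rangle=0$ for all test functions $\varphi$. The functions $\pm u+c$ solve equations with the same $p$ and $\Lambda_0$. Harmonic functions are a special case.

If $B$ is a ball of radius $r$ and $u$ is $\A$-harmonic in the larger ball appearing in each formula, then
\begin{equation}\label{eq:int}
 \sup_{3B}|u|\lesssim r^{-Q}\int_{4B}|u|,\qquad
 r^{1-Q}\int_B|\nabla u|\lesssim\osc_{2B}u,\qquad
 \sup_Bu\lesssim\inf_Bu\ \text{ if $u\geq0$ in $2B$.}
\end{equation}
Moreover, nonnegative supersolutions $v$ in $4B$ satisfy the weak Harnack inequality $(r^{-Q}\int_Bv^q)^{1/q}\lesssim\inf_Bv$ for some $q>0$. See \cite[Chapters 3 and 6]{hkm} for $\Rn$, and \cite{cdg,ks,km} for settings that include $\Hn$. For harmonic $u$ we also have $r|\nabla u(x)|\lesssim\osc_{B(x,r)}u$.

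\begin{lem}\label{lem-decay}
There is $\beta\in(0,1)$ with the following property. Let $O\subset\Om\cap B(x,R)$ be an open set containing $x$. If $w\in C(\overline O)$ is $\A$-harmonic in $O$, $w\leq1$, and $w\leq0$ on $\partial O\cap B(x,R)$, then $w(x)\leq C(\delta(x)/R)^\beta$.
\end{lem}

\begin{proof}
We may assume $\delta(x)\leq R/4$. For $t>0$ the function $w_t:=(w-t)_+$, extended by zero, is a subsolution in $B(x,R)$ that vanishes outside $\Om$. Let $S(r):=\sup_{B(\hat x,r)}w_t$. For $4r\leq R/2$, the weak Harnack inequality for $S(4r)-w_t$ and (N2) give $S(r)\leq(1-c)S(4r)$. Iterate and let $t\to0$.
\end{proof}

Finally, the kernel $K(x,\cdot)$ is continuous on $\partial\Om$, and there is $\beta'>0$ such that
\begin{equation}\label{eq:kernel}
 K(x,\xi)\lesssim\frac{2^{-\beta'j}}{\om(\Delta_j)}\qquad\text{for }\xi\in\Delta_j\setminus\Delta_{j-1},\ j\geq0,
\end{equation}
where $\Delta_j:=\Delta(\hat x,2^j\delta(x))$ and $\Delta_{-1}:=\emptyset$. See \cite[Sections 4 and 7]{jk} and \cite[Section 4]{cg}. We need this only for the Jones integral.

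\section{Random walks and a Dahlberg-type estimate on NTA domains}\label{sec:walks}

In this section we carry out the three steps described in the introduction for a general class of random walks.

\begin{defn}\label{def-adm}
A Borel Markov kernel $P$ on $\Om$, with associated walk $(X_k)_{k\geq0}$, is \emph{admissible} if there are $\Lambda\geq1$ and $\alpha,\theta\in(0,1)$ such that for all $x\in\Om$:
\begin{itemize}
\item[(P1)] $P(x,\cdot)$ is supported in $\{y\in\Om: d(x,y)\leq\Lambda\delta(x),\ \delta(y)\geq\delta(x)/2\}$;
\item[(P2)] $P(x,E)\geq\Lambda^{-1}m(E\cap4B_x)$ for all Borel sets $E$;
\item[(P3)] $\EE^x\delta(X_k)^\alpha\leq\Lambda\theta^k\delta(x)^\alpha$ for all $k\geq0$.
\end{itemize}
\end{defn}

Here $\PP^x$ and $\EE^x$ refer to the walk started at $x$, and we omit the superscript when $x=x_0$. Let $\mathcal L:=\sum_kd(X_k,X_{k+1})$ be the length of the walk. Since $\mathcal L^\alpha\leq\Lambda^\alpha\sum_k\delta(X_k)^\alpha$, condition (P3) gives
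\begin{equation}\label{eq:length}
 \PP^x(\mathcal L\geq R)\lesssim(\delta(x)/R)^\alpha .
\end{equation}
It follows that $X_k$ converges almost surely to a point $X_\infty\in\partial\Om$. The law $\nu$ of $X_\infty$ under $\PP$ is the \emph{exit measure} of $P$. The role of the Green function is played by
\[
 g(x,y):=\sum_{k\geq1}\PP^x(X_k\in B_y).
\]
By the strong Markov property, for every stopping time $\sigma$,
\begin{equation}\label{eq:stop}
 g(x,y)\geq\EE^x[g(X_\sigma,y);\sigma<\infty],
\end{equation}
with equality if the walk does not visit $B_y$ at times $k\leq\sigma$.

\begin{lem}\label{lem-basic}
There is $\lambda>0$ such that for all $x,y\in\Om$ one can find $N\geq1$ with
\begin{equation}\label{eq:minor}
 P^N(x,E)\geq\rho(x,y)^{-\lambda}m(E\cap B_y)\quad\text{for all Borel sets }E .
\end{equation}
Moreover,
\begin{equation}\label{eq:gbounds}
 \rho(x,y)^{-\lambda}\lesssim g(x,y)\lesssim\PP^x(\text{the walk visits }B_y)\leq1 .
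\end{equation}
\end{lem}

\begin{proof}
Take the chain from (N3). If $w\in B_{z_i}$, then $B_{z_{i+1}}\subset4B_w$. By (P2) and induction, $P^i(x,E)\geq c^im(E\cap B_{z_i})$ for $1\leq i\leq N$. This gives~\eqref{eq:minor} and the lower bound for $g$. Next, (P3) implies
\begin{equation}\label{eq:term}
 \PP^x(X_k\in B_y)\lesssim\theta^k(\delta(x)/\delta(y))^\alpha .
\end{equation}
Hence $g(\cdot,y)\lesssim1$ on $B_y$, and the upper bound follows by stopping at the first visit to $B_y$.
\end{proof}

\begin{prop}[Dahlberg-type estimate]\label{prop-dahl}
Let $P$ be admissible and $a\geq2$. Then $\nu$ is doubling, and for all $y\in\Om$
\[
 \nu\big(B(y,a\delta(y))\big)\approx\PP\big(\text{the walk visits }B(y,a\delta(y))\big)\approx g(x_0,y).
\]
\end{prop}

\begin{proof}
Put $r:=\delta(y)$.

\smallskip
{\sc Claim 1.} \emph{If $x\in\Om\cap B(y,(a+2)r)$, then $\PP^x(\mathcal L>r)\lesssim g(x,y)$.}
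\smallskip

For $t>0$ let $\mathcal L^t$ be the length of the walk up to the first time at which $\delta(X_k)>t$. By~\eqref{eq:length} there is $C_1$ such that $\mathcal L^t>C_1t$ with probability at most $\frac12$, for every starting point. Each step counted in $\mathcal L^t$ has length at most $\Lambda t$. The strong Markov property therefore gives
\begin{equation}\label{eq:strip}
 \PP^w\big(\mathcal L^t>i(C_1+\Lambda)t\big)\leq2^{-i},\qquad w\in\Om,\ i\geq1 .
\end{equation}

For $j\geq0$ let
\[
 \sigma_j:=\inf\{k\geq0:\delta(X_k)>2^{-j}r\},\qquad E_j:=\{\sigma_j<\infty,\ d(X_{\sigma_j},x)\leq r\}.
\]
Then $\sigma_0\geq\sigma_1\geq\dots$, and $\sigma_j=0$ for large $j$. On $E_j$ we have $\rho(X_{\sigma_j},y)\lesssim2^j$. Thus~\eqref{eq:stop} and~\eqref{eq:gbounds} give $\PP^x(E_j)\lesssim2^{\lambda j}g(x,y)$.

For $j\geq1$ put $L_j:=\sum_{\sigma_j\leq k<\sigma_{j-1}}d(X_k,X_{k+1})$ and $\ell_j:=\frac r{j(j+1)}$, so that $\sum_j\ell_j=r$. Suppose that $\mathcal L>r$. If $L_j\leq\ell_j$ for all $j$, then the length up to time $\sigma_0$ is at most $r$, so $\sigma_0<\infty$ and $E_0$ occurs. Otherwise $E_j$ occurs for the largest $j$ with $L_j>\ell_j$. Applying~\eqref{eq:strip} at time $\sigma_j$ with $t=2^{1-j}r$, we obtain
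\[
 \PP^x(\mathcal L>r)\leq\PP^x(E_0)+\sum_{j\geq1}\PP^x\big(E_j\cap\{L_j>\ell_j\}\big)
 \lesssim g(x,y)\Big(1+\sum_{j\geq1}2^{\lambda j}e^{-c2^j/j^2}\Big).
\]
This proves Claim 1.

\smallskip
{\sc Claim 2.} \emph{$\PP(\text{the walk visits }B(y,ar))\lesssim g(x_0,y)$.}
\smallskip

Let $\sigma\geq0$ be the time of the first visit to $B(y,(a+2)r)$. By~\eqref{eq:stop}, it suffices to show that the walk restarted at $X_\sigma$ visits $B(y,ar)$ with probability at most $Cg(X_\sigma,y)$. If $\delta(X_\sigma)\geq r/(2\Lambda)$, then $g(X_\sigma,y)\gtrsim1$ and there is nothing to prove. This covers the case $\sigma=0$, because $\delta(x_0)\geq r$. Otherwise (P1) gives $d(X_{\sigma-1},X_\sigma)\leq2\Lambda\delta(X_\sigma)<r$, and so $d(X_\sigma,y)>(a+1)r$. The restarted walk then needs length greater than $r$ to reach $B(y,ar)$, and Claim 1 applies.

\smallskip
If $X_\infty$ lies in an open ball, then the walk visits that ball. Hence it remains to prove that $\nu$ is doubling and that $g(x_0,y)\lesssim\nu(\Delta_y)$. Let $\xi\in\partial\Om$, $0<R\leq1$ and $y':=A_{\eta R}(\xi)$. By~\eqref{eq:length} we can fix $\eta$ so small that a walk started in $B_{y'}$ ends in $\Delta(\xi,R)$ with probability at least $\frac12$. Claim 2 for $y'$, with aperture $3M/\eta$, and~\eqref{eq:gbounds} give
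\[
 \PP(\text{the walk visits }B(\xi,2R))\lesssim g(x_0,y')\lesssim\PP(\text{the walk visits }B_{y'})\leq2\nu(\Delta(\xi,R)).
\]
This is the doubling property for $R\leq1$. It also gives $\nu(\Delta(\xi,1))\gtrsim1$, which handles larger radii. Taking $\xi=\hat y$ and $R=r$, and noting that $B_y\subset B(\hat y,2r)$, we get $g(x_0,y)\lesssim\nu(\Delta(\hat y,r))\leq\nu(\Delta_y)$.
\end{proof}

Now let $u$ be $\A$-harmonic in $\Om$, and define
\[
 \Theta(y):=\osc_{B_y}u,\qquad \cE(x):=\int|u(y)-u(x)|\,P(x,\mathrm dy).
\]
If $x\in B_y$, then $B_y\subset3B_x$. The first estimate in~\eqref{eq:int}, applied to $u-u(x)$, and (P2) then give $\Theta(y)\lesssim\cE(x)$. Since $m(\{y:x\in B_y\})\lesssim1$, it follows that
\begin{equation}\label{eq:osc}
 \int_\Om\Theta(y)\mathbf 1_{B_y}(x)\ud m(y)\lesssim\cE(x),\qquad x\in\Om .
\end{equation}

\begin{defn}
An admissible kernel $P$ is \emph{$\ep$-adapted} to $u$ if $Pu\leq u-\ep\cE$ in $\Om$.
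\end{defn}

The next result replaces the Green identity for $u^2$ used in~\cite{ag,jk}.

\begin{prop}\label{prop-var}
Let $u>0$ be $\A$-harmonic and let $P$ be $\ep$-adapted to $u$, $\ep>0$. Then for every $a>1$
\[
 \int_{\partial\Om}V_au\ud\nu\lesssim\int_\Om|\nabla u(x)|\,\delta(x)^{1-Q}\nu(\Delta_x)\ud x\lesssim\frac{u(x_0)}{\ep}.
\]
\end{prop}

\begin{proof}
The first inequality follows from Fubini's theorem and Proposition~\ref{prop-dahl}, since $x\in\Gamma_a(\xi)$ means that $\xi\in B(x,a\delta(x))$.

By (P1), each $X_k$ ranges in a compact subset of $\Om$, so the expectations below are finite. We sum the inequalities $\ep\,\EE\cE(X_k)\leq\EE u(X_k)-\EE u(X_{k+1})$ and use $u>0$ and~\eqref{eq:osc}. This gives
\[
 \int_\Om\Theta(y)g(x_0,y)\ud m(y)\lesssim\sum_{k\geq0}\EE\cE(X_k)\leq\frac{u(x_0)}\ep .
\]
For $x\in\frac12B_y$ we have $\nu(\Delta_x)\leq\nu(B(y,3\delta(y)))\lesssim g(x_0,y)$. Hence, by the second estimate in~\eqref{eq:int},
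\[
 \int_{\frac12B_y}|\nabla u(x)|\,\delta(x)^{1-Q}\nu(\Delta_x)\ud x\lesssim\Theta(y)g(x_0,y).
\]
To finish, integrate with respect to $\mathrm dm(y)$ and use $m(\{y:x\in\frac12B_y\})\gtrsim1$.
\end{proof}

\section{Variation of positive harmonic functions}\label{sec:pos}

Here we construct adapted walks whose exit measures are close to harmonic measure, and we prove Theorem~\ref{thm-pos}.

\subsection{The biased walk on balls}
Let $P_0(x,\cdot)$ be the law of $x\,\mathsf D_{\delta(x)}Z$, where $Z$ has density $\phi$. By~\eqref{eq:mvp}, $P_0u=u$ for every harmonic $u$. Given a harmonic function $u$, not necessarily positive, and $0\leq\ep\leq\frac18$, we define
\begin{equation}\label{eq:tilt}
 P_\ep(x,\mathrm dy):=\big[1-2\ep(s_x(y)-\bar s_x)\big]P_0(x,\mathrm dy),
\end{equation}
where $s_x(y):=\sgn(u(y)-u(x))$ and $\bar s_x:=\int s_x(y)P_0(x,\mathrm dy)$. The bracket lies in $[1-4\ep,1+4\ep]$. With respect to $P_0(x,\cdot)$ it has mean $1$ and second moment at most $1+4\ep^2$. Objects associated with $P_\ep$ carry the subscript $\ep$.

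\begin{lem}\label{lem-tilt}
There is $\ep_0=\ep_0(\Om)>0$ such that for $0\leq\ep\leq\ep_0$ the kernel $P_\ep$ is admissible, with constants independent of $u$ and $\ep$, and is $\ep$-adapted to $u$. Moreover, $\nu_0=\om$.
\end{lem}

\begin{proof}
Conditions (P1) and (P2) follow from the choice of $\phi$ and $\kappa$. Proposition~\ref{prop-app} in the Appendix provides $\Psi\approx\delta^\alpha$ and $\theta_0<1$ with $P_0\Psi\leq\theta_0\Psi$. Then $P_\ep\Psi\leq(1+4\ep)\theta_0\Psi$, which gives (P3) for small $\ep$. Since $P_0u=u$,
\[
 P_\ep u(x)-u(x)=-2\ep\int|u(y)-u(x)|P_0(x,\mathrm dy)\leq-\ep\int|u(y)-u(x)|P_\ep(x,\mathrm dy).
\]
Finally, let $h\in C(\overline\Om)$ solve the Dirichlet problem with given continuous data. Under $\PP_0$ the sequence $h(X_k)$ is a bounded martingale, so $h(x_0)=\int h\ud\nu_0$. Thus $\nu_0=\om$.
\end{proof}

From now on $0\leq\ep\leq\ep_0$, and we decrease $\ep_0(\Om)$ when needed. Note that a step of $P_\ep$ from $x$ has length less than $\delta(x)/2$, and that $P_\ep(x,\cdot)\lesssim m$.

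\begin{lem}\label{lem-anc}
The function $g=g_\ep$ satisfies
\begin{align}
 g(w,y)&\lesssim\rho(w,z)^\lambda g(z,y)&&\text{for all }w,z,y\in\Om,\label{eq:harn}\\
 g(x_0,y)&\approx g(x_0,z)\,g(z,y)&&\text{whenever }d(y,z)\leq a\delta(z).\label{eq:anc}
\end{align}
\end{lem}

\begin{proof}
Let $f:=\mathbf 1_{B_y}+g(\cdot,y)$. Then $g(\cdot,y)=P_\ep f\leq f$, and so $g(z,y)\geq P_\ep^Nf(z)$ for all $N\geq1$. By~\eqref{eq:minor},
\[
 \int_{B_v}f\ud m\leq\rho(v,z)^\lambda g(z,y)\qquad\text{for all }v\in\Om .
\]
On the other hand, $g(w,y)=P_\ep f(w)\lesssim\int_{B(w,\delta(w)/2)}f\ud m$. Covering this ball by boundedly many balls $B_v$ centered in it, we get~\eqref{eq:harn}.

The inequality $\gtrsim$ in~\eqref{eq:anc} follows from~\eqref{eq:stop}, applied at the first visit to $B_z$, together with~\eqref{eq:gbounds} and~\eqref{eq:harn}. For the converse put $R:=(a+1)\delta(z)$, so that $\delta(y)\leq R$. We first prove the Carleson-type estimate
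\begin{equation}\label{eq:carl}
 g(w,y)\lesssim g(z,y)\qquad\text{if }R\leq d(w,y)\leq3R .
\end{equation}
Consider the $1$-Lipschitz function $t(w):=\min\{d(w,y)-R/2,\ 4R-d(w,y)\}_+$, which vanishes on $B_y$. Let $S:=\sup_{w\in\Om}t(w)^\lambda g(w,y)$, which is finite. Fix $w$ with $t:=t(w)>0$, and let $\eta\leq\frac14$ be a small constant.

If $\delta(w)\geq\eta t$, then $\rho(w,z)\lesssim R/(\eta t)$, and~\eqref{eq:harn} gives $t^\lambda g(w,y)\leq C_\eta R^\lambda g(z,y)$. If $\delta(w)<\eta t$, start the walk at $w$ and stop it when it leaves $B(w,t/4)$. Up to and including that time it stays in $B(w,t/2)$, where $t(\cdot)\geq t/2$. The equality case of~\eqref{eq:stop} and~\eqref{eq:length} give $t^\lambda g(w,y)\leq C\eta^\alpha2^\lambda S$, which is at most $S/2$ for small $\eta$. Together the two cases show that $S\lesssim R^\lambda g(z,y)$, and~\eqref{eq:carl} follows.

If $d(x_0,y)\leq3R$, then $\rho(x_0,z)\lesssim1$, and~\eqref{eq:anc} follows from~\eqref{eq:gbounds} and~\eqref{eq:harn}. Otherwise let $\sigma$ be the first time at which $d(X_\sigma,y)\leq3R$. A step from $v$ has length at most $(d(v,y)+R)/2$, so $d(X_\sigma,y)\geq R$. By~\eqref{eq:carl} and Proposition~\ref{prop-dahl},
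\[
 g(x_0,y)=\EE_\ep[g(X_\sigma,y);\sigma<\infty]\lesssim g(z,y)\,\PP_\ep(\text{the walk visits }B(z,4R))\lesssim g(z,y)\,g(x_0,z).\qedhere
\]
\end{proof}

\begin{lem}\label{lem-dim}
Assume~\eqref{eq:R} and let $0<\ep\leq\ep_0$. Then $\nu_\ep$ vanishes on all sets of Hausdorff dimension less than $Q-1-C\ep^2$, where $C=C(\Om)$.
\end{lem}

\begin{proof}
Take $N$ points of $\partial\Om$ and $r\leq\frac12$. For $i=1,2,3$ let $U_i$ be the union of the balls of radius $ir$ centered at these points. Put $k:=\lceil C_2\log\frac1r\rceil$. If $C_2=C_2(\Om)$ is large, then~\eqref{eq:length} and (P3) give
\[
 \PP_\ep(d(X_k,X_\infty)\geq r)\lesssim\theta^kr^{-\alpha}\leq r,
\]
and the same holds for $\PP_0$. The law of $(X_0,\dots,X_k)$ under $\PP_\ep$ has a density with respect to its law under $\PP_0$, namely a product of $k$ brackets from~\eqref{eq:tilt}. By successive conditioning, this density has second moment at most $(1+4\ep^2)^k$. The Cauchy--Schwarz inequality yields
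\begin{align*}
 \nu_\ep(U_1)&\leq Cr+\PP_\ep(X_k\in U_2)\leq Cr+e^{2\ep^2k}\,\PP_0(X_k\in U_2)^{1/2}\\
 &\lesssim r+r^{-2C_2\ep^2}\big(r+\om(U_3)\big)^{1/2}.
\end{align*}
Let $s:=Q-1-(4C_2+2)\ep^2/\tau$. We take $\ep_0$ so small that $s>0$ and $(4C_2+2)\ep_0^2\leq1$. If $N\leq r^{-s}$, then~\eqref{eq:R} gives $\nu_\ep(U_1)\lesssim r^{\ep^2}$.

Let $F\subset\partial\Om$ have dimension less than $s$. For each $j_0$ we can cover $F$ by surface balls with dyadic radii $r_i\leq2^{-j_0}$ and $\sum r_i^s\leq1$. At most $2^{js}$ of them have radius $2^{-j}$. Their union therefore has measure at most $C\sum_{j\geq j_0}2^{-j\ep^2}$, which tends to zero as $j_0\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-pos}}
Let $u>0$ be harmonic and $0<\ep\leq\ep_0$. We claim that
\begin{equation}\label{eq:Knu}
 \om(\Delta_x)\int_{\partial\Om}K(x,\xi)\ud\nu_\ep(\xi)\lesssim\nu_\ep(\Delta_x),\qquad x\in\Om .
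\end{equation}
Let $\Delta_j$ be as in~\eqref{eq:kernel}. Only those $j$ with $2^j\delta(x)\leq2\diam\Om$ matter. For such $j$ put $z_j:=A_{\min\{1,2^j\delta(x)\}}(\hat x)$. Then $\delta(z_j)\approx2^j\delta(x)$ and $d(x,z_j)\lesssim\delta(z_j)$. Proposition~\ref{prop-dahl} and~\eqref{eq:anc} give
\[
 \frac{\nu_\ep(\Delta_x)}{\nu_\ep(\Delta_j)}\approx g_\ep(z_j,x),\qquad\frac{\om(\Delta_x)}{\om(\Delta_j)}\approx g_0(z_j,x).
\]
By~\eqref{eq:gbounds} we have $g_0(z_j,x)\gtrsim2^{-\lambda j}$. By~\eqref{eq:term}, the terms with $k>N$ contribute at most $C\theta^N2^{\alpha j}$ to this sum. Hence, for some $N\lesssim j+1$, the first $N$ terms make up at least half of $g_0(z_j,x)$. As $P_\ep\geq(1-4\ep)P_0$, we get $g_0(z_j,x)\lesssim2^{C\ep j}g_\ep(z_j,x)$. By~\eqref{eq:kernel}, the left-hand side of~\eqref{eq:Knu} is thus at most a constant times
\[
 \sum_j2^{-\beta'j}\frac{\om(\Delta_x)}{\om(\Delta_j)}\nu_\ep(\Delta_j)\lesssim\nu_\ep(\Delta_x)\sum_{j\geq0}2^{(C\ep-\beta')j}.
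\]
This proves~\eqref{eq:Knu} once $C\ep_0\leq\beta'/2$.

Fubini's theorem, \eqref{eq:Knu}, Lemma~\ref{lem-tilt} and Proposition~\ref{prop-var} now give
\[
 \int_{\partial\Om}(V_au+Ju)\ud\nu_\ep\lesssim\ep^{-1}u(x_0).
\]
The choice $\nu=\nu_{\ep_0}$ proves the first assertion. For every $\ep\in(0,\ep_0]$, the Bourgain points in a given surface ball have positive $\nu_\ep$-measure. The bounds for their dimension follow from~\eqref{eq:frost} with $\ep=\ep_0$, and from Lemma~\ref{lem-dim} with $\ep\to0$. \hfill$\square$

\begin{remark}\label{rem-wolff}
Wolff~\cite{wo} constructed NTA domains in $\R^3$ in which $\om(F)=1$ for a set $F$ of dimension less than $2$. Choose relatively open sets $U_k\supset\partial\Om\setminus F$ with $\om(U_k)\leq2^{-k}$. The positive harmonic function $u(x)=\sum_k\om^x(U_k)$ tends to infinity at each point of $\partial\Om\setminus F$, so all its Bourgain points lie in $F$. Thus~\eqref{eq:R} cannot be dropped from the last assertion of Theorem~\ref{thm-pos}.
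\end{remark}

\section{Bloch functions and the Jones--M\"uller inequality}\label{sec:bloch}

We deduce Theorem~\ref{thm-bloch} from a statement on general NTA domains. An \emph{$a$-nontangential curve at $\xi\in\partial\Om$} is a horizontal curve $\gamma:[0,L]\to\G$, parametrized by arclength, such that $\gamma(0)=\xi$, and $\gamma(s)\in\Om$ with $\delta(\gamma(s))\geq s/a$ for $s>0$.

\begin{theorem}\label{thm-bloch2}
Let $\Om\subset\G$ be a bounded NTA domain and $a\geq1$. There is $c_*=c_*(\Om,a)\in(0,1]$ with the following property. Let $b$ be a harmonic Bloch function in $\Om$, let $0<\ep\leq\ep_0$, and let $P_\ep$ be the kernel~\eqref{eq:tilt} built from $u=b$. Then for $\nu_\ep$-almost every $\xi$ and every $a$-nontangential curve $\gamma$ at $\xi$, the function
\[
 \Phi(s):=b(\gamma(s))+c_*\ep\int_s^L|\nabla b(\gamma(s'))|\ud s'
\]
is bounded above on $(0,L]$.
\end{theorem}

The proof has three steps. An exponential supermartingale gives an inequality of Jones--M\"uller type along the walk. Jensen's inequality and~\eqref{eq:anc} transfer it to cones. Finally we pass from cones to curves.

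\begin{proof}
We drop the subscript $\ep$. Multiplying $b$ by a positive constant does not change $P$, so we may assume that $\delta|\nabla b|\leq1$. Integration along shortest horizontal curves shows that $|b(y)-b(x)|\leq1$ whenever $d(x,y)\leq\delta(x)/(2C_0)$. This applies to all $y$ in the support of $P(x,\cdot)$, and in particular to $y\in B_x$. We use the functions $\Theta$ and $\cE$ of Section~\ref{sec:walks} with $u=b$. Thus $\cE\leq1$.

\smallskip
{\sc Step 1.} Put $t:=\ep/2$ and
\[
 \Sigma_k:=\sum_{0\leq i<k}\cE(X_i),\qquad Y_k:=\exp\Big(tb(X_k)+\frac{t^2}2\Sigma_k\Big).
\]
For $|h|\leq1$ we have $e^{th}\leq1+th+t^2|h|$. Since $Pb\leq b-2t\cE$, it follows that
\[
 \int e^{t(b(y)-b(x))}P(x,\mathrm dy)\leq1-t^2\cE(x)\leq e^{-t^2\cE(x)}.
\]
Therefore
\[
 \EE[Y_{k+1}\mid X_0,\dots,X_k]\leq Y_ke^{-t^2\cE(X_k)/2}\leq Y_k-\frac{t^2}4Y_k\cE(X_k).
\]
Summing over $k$, we find that $\sum_k\EE[Y_k\cE(X_k)]\leq4t^{-2}e^{tb(x_0)}$. By~\eqref{eq:osc}, and since $b\geq b(y)-1$ on $B_y$, this implies
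\begin{equation}\label{eq:step1}
 \int_\Om\Theta(y)e^{tb(y)}\widetilde g(y)\ud m(y)<\infty,\qquad\text{where}\quad
 \widetilde g(y):=\sum_{k\geq1}\EE\big[e^{t^2\Sigma_k/2};X_k\in B_y\big].
\end{equation}

\smallskip
{\sc Step 2.} Define
\[
 W(y):=\int_{\{z\in\Om:\ d(y,z)\leq4a\delta(z)\}}\Theta(z)\ud m(z).
\]
The expression $g(x_0,y)^{-1}\sum_{k\geq1}\EE[\,\cdot\,;X_k\in B_y]$ is an average over pairs consisting of a time $k$ and a path. By Jensen's inequality,
\[
 \widetilde g(y)\geq g(x_0,y)\exp\Big(\frac{t^2I(y)}{2g(x_0,y)}\Big),\qquad I(y):=\sum_{k\geq1}\EE[\Sigma_k;X_k\in B_y].
\]
We use in turn the Markov property, then~\eqref{eq:osc} with~\eqref{eq:harn}, and finally~\eqref{eq:anc}:
\[
 I(y)=\sum_{i\geq0}\EE\big[\cE(X_i)g(X_i,y)\big]\gtrsim\int_\Om\Theta(z)g(x_0,z)g(z,y)\ud m(z)\gtrsim g(x_0,y)W(y).
\]
Hence $\widetilde g(y)\geq g(x_0,y)e^{c_1t\ep W(y)}$ for some $c_1=c_1(\Om,a)>0$. Put $F:=\exp(t(b+c_1\ep W))$. By~\eqref{eq:step1}, the integral $\int\Theta F\,g(x_0,\cdot)\ud m$ is finite. Proposition~\ref{prop-dahl} and Fubini's theorem give
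\begin{equation}\label{eq:step2}
 \int_{\Gamma_{4a}(\xi)}\Theta F\ud m<\infty\qquad\text{for $\nu$-almost every }\xi .
\end{equation}

\smallskip
{\sc Step 3.} Fix such a point $\xi$ and an $a$-nontangential curve $\gamma$ at $\xi$. Let $B^s:=\frac14B_{\gamma(s)}$, so that $m(B^s)\approx1$. Every $y\in B^s$ satisfies
\[
 \frac s{2a}\leq\delta(y)\leq d(y,\xi)<2s\qquad\text{and}\qquad B^s\subset B_y .
\]
In particular $y\in\Gamma_{4a}(\xi)$, and the gradient estimate gives $s|\nabla b(\gamma(s))|\lesssim\Theta(y)$. Moreover, $\int_0^L\mathbf 1_{B^s}(y)\frac{\mathrm ds}s\lesssim1$ for every $y$. Thus for every interval $T\subset(0,L]$ and every Borel function $H\geq0$,
\begin{equation}\label{eq:curve}
 \int_T|\nabla b(\gamma(s))|\,\inf_{B^s}H\ud s\lesssim\int_{\bigcup_{s\in T}B^s}\Theta H\ud m .
\end{equation}
If $y\in B^s$ and $z\in B^{s'}$ with $s'\geq s$, then $d(y,z)\leq2s'\leq4a\delta(z)$. So~\eqref{eq:curve} with $H=1$ and $T=[s,L]$ gives $\int_s^L|\nabla b(\gamma(s'))|\ud s'\lesssim W(y)$ for $y\in B^s$. We can therefore fix $c_*=c_*(\Om,a)$ such that $\Phi(s)\leq1+b(y)+c_1\ep W(y)$ for all $y\in B^s$. Now~\eqref{eq:curve} with $H=F$ and~\eqref{eq:step2} give
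\[
 \int_0^L\big|(e^{t\Phi})'(s)\big|\ud s\leq2t\int_0^L|\nabla b(\gamma(s))|e^{t\Phi(s)}\ud s<\infty .
\]
Hence $e^{t\Phi}$ is bounded, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bloch}]
The unit ball satisfies~\eqref{eq:R}, and its radii are $1$-nontangential curves. Put $\ep_n:=c_*\ep_0$ and apply Theorem~\ref{thm-bloch2} with $\ep/c_*$ in place of $\ep$. Then~\eqref{eq:JM} holds $\nu_{\ep/c_*}$-almost everywhere. This measure is doubling, so it charges every cap. Lemma~\ref{lem-dim} gives the bound for the dimension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-and}]
By Koebe's distortion theorem, $b=\log|f'|$ is a Bloch function. Also $|f''|=e^b|\nabla b|$. Let $\xi$ satisfy~\eqref{eq:JM} and put $v(r):=\int_0^r|\nabla b(s\xi)|\ud s$. Then $|f''(r\xi)|\leq C(\xi)v'(r)e^{-\ep v(r)}$, and the integral of the right-hand side is at most $C(\xi)/\ep$. The corollary now follows from Theorem~\ref{thm-bloch}.
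\end{proof}

\begin{ex}\label{ex-sharp}
A classical lacunary series shows that a loss of order $\ep^2$ does occur. Let $h(z)=\sum_{k\geq1}z^{16^k}$ and $b=\operatorname{Re}h$, which is a Bloch function. Where $\frac14\leq|z|^{16^k}\leq\frac12$, the $k$-th term dominates the derivative and $|\nabla b|=|h'|\geq16^k/8$. Put $r_N:=2^{-16^{-N}}$ and $S_N(\vartheta):=\sum_{k=1}^N\cos(16^k\vartheta)$. Then for all $\vartheta$,
\[
 \int_0^{r_N}|\nabla b(re^{i\vartheta})|\ud r\geq cN,\qquad b(r_Ne^{i\vartheta})=S_N(\vartheta)+O(1).
\]
Divide the circle into $16^N$ equal arcs. On each of them $S_N$ has bounded oscillation. If $e^{i\vartheta}$ satisfies~\eqref{eq:JM}, then for all large $N$ it lies in an arc on which $S_N\leq-tN$, where $t:=c\ep/2$. The inequality $e^{-tx}\leq\cosh t-x\sinh t$ for $|x|\leq1$ and lacunarity show that $e^{-tS_N}$ has mean at most $\cosh^Nt\leq e^{Nt^2/2}$. So there are at most $16^Ne^{-Nt^2/2}$ such arcs, and the points satisfying~\eqref{eq:JM} have dimension at most $1-c'\ep^2$.
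\end{ex}

\section{The Bourgain-type theorem for $\A$-harmonic functions}\label{sec:nonlin}

For a quasilinear equation there is no mean value kernel to perturb. Instead we build an adapted walk directly from Lemma~\ref{lem-decay} and the Harnack inequality.

\begin{proof}[Proof of Theorem~\ref{thm-nonlin}]
By Propositions~\ref{prop-dahl} and~\ref{prop-var} and by~\eqref{eq:frost}, it suffices to find an admissible kernel that is $\ep$-adapted to $u$, with all constants independent of $u$. For a large $L\geq C_0$ consider the compact sets
\[
 S_0(x):=\{y\in\Om: d(x,y)\leq L\delta(x),\ \delta(y)\geq\delta(x)/2\},\qquad S_1(x):=\{y\in S_0(x):\delta(y)=\delta(x)/2\}.
\]
The set $S_1(x)$ is nonempty, since it meets a shortest horizontal curve from $x$ to $\hat x$. For $i=0,1$ let $y_i(x)$ be a point at which $u$ attains its minimum $\mu_i$ over $S_i(x)$. The maps $x\mapsto S_i(x)$ are upper semicontinuous, so by the measurable maximum theorem \cite[Theorem 18.19]{ab} the $y_i$ can be chosen Borel.

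Put $q:=u(x)-\mu_0\geq0$. If $\mu_1>\mu_0$, apply Lemma~\ref{lem-decay} to
\[
 w:=\frac{\mu_1-u}{\mu_1-\mu_0}\qquad\text{on}\quad O:=\{y\in\Om\cap B(x,L\delta(x)):\delta(y)>\delta(x)/2\}.
\]
We obtain $w(x)\leq\eta:=CL^{-\beta}$, that is,
\begin{equation}\label{eq:two}
 (1-\eta)(\mu_1-\mu_0)\leq q .
\end{equation}
This also holds if $\mu_1=\mu_0$. Since $u-\mu_0\geq0$ on $B(x,\delta(x)/2)$, the Harnack inequality gives a constant $H\geq2$ such that
\begin{equation}\label{eq:H}
 0\leq u-\mu_0\leq Hq\qquad\text{on }4B_x .
\end{equation}
Set $\alpha:=\beta/2$ and fix $L$ so large that $\eta\leq\frac14$ and $\theta:=2^{-\alpha}+2\eta(L+1)^\alpha<1$. Put $\ep:=\eta/(2H)$. The walk moves from $x$
\begin{itemize}
\item to $y_1(x)$ with probability $1-2\eta$,
\item to a uniformly distributed point of $4B_x$ with probability $\ep$,
\item to $y_0(x)$ with probability $2\eta-\ep$.
\end{itemize}
Its kernel $P$ satisfies (P1) and (P2). Also $P\delta^\alpha\leq\theta\delta^\alpha$, which gives (P3). By~\eqref{eq:two} and~\eqref{eq:H},
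\[
 Pu(x)-\mu_0\leq\frac{1-2\eta}{1-\eta}\,q+\frac\eta2\,q\leq\Big(1-\frac\eta2\Big)q .
\]
The same two estimates show that $|u-u(x)|\leq Hq$ on the support of $P(x,\cdot)$, so $\cE(x)\leq Hq$. Hence $Pu(x)\leq u(x)-\eta q/2\leq u(x)-\ep\cE(x)$, and $P$ is $\ep$-adapted to $u$.
\end{proof}

\appendix
\section{A Lyapunov function for the walk on balls}

The following estimate was used in Lemma~\ref{lem-tilt}.

\begin{prop}\label{prop-app}
There are $\alpha,\theta_0\in(0,1)$ and a Borel function $\Psi\approx\delta^\alpha$ on $\Om$ such that $P_0\Psi\leq\theta_0\Psi$.
\end{prop}

\begin{proof}
Start the walk with kernel $P_0$ at $x$. Let $R=L\delta(x)$ with $L\geq1$, and let $\sigma$ be the exit time from $B(x,R)$. The set $\Om\cap B(x,R)$ is regular for the Dirichlet problem, being an intersection of regular sets. Let $v$ be harmonic in it with boundary values $(2d(x,\cdot)/R-1)_+$, and put $v=1$ on the rest of $\Om$. Then $v$ is continuous and superharmonic in $\Om$. By~\eqref{eq:mvp}, $v(X_k)$ is a nonnegative supermartingale. Lemma~\ref{lem-decay}, applied on $\Om\cap B(x,R/2)$, gives
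\[
 \PP^x(\sigma<\infty)\leq v(x)\lesssim L^{-\beta}.
\]
This holds for all $L\geq1$. With $\alpha:=\beta/4$ it implies $\EE^x\sup_k\delta(X_k)^{2\alpha}\lesssim\delta(x)^{2\alpha}$.

The first real coordinate of $x^{-1}X_k$ is a martingale whose increments have conditional variance $c\,\delta(X_k)^2$. Up to time $\sigma$ it is bounded by $2R$. Hence $\EE^x\sum_{k<\sigma}\delta(X_k)^2\lesssim R^2$. We use Jensen's inequality for $k<\sigma$ and the Cauchy--Schwarz inequality for $k\geq\sigma$ to get
\[
 \frac1N\sum_{k=1}^N\EE^x\delta(X_k)^\alpha\leq C\Big[\Big(\frac{L^2}N\Big)^{\alpha/2}+L^{-\beta/2}\Big]\delta(x)^\alpha\leq\frac12\delta(x)^\alpha ,
\]
provided that first $L$ and then $N$ are chosen large, independently of $x$. Define $\Psi:=\sum_{k=0}^{N-1}(N-k)P_0^k\delta^\alpha$. Each step changes $\delta$ by a factor between $\frac12$ and $\frac32$, so $\Psi\approx\delta^\alpha$. Finally,
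\[
 \Psi-P_0\Psi=N\delta^\alpha-\sum_{k=1}^NP_0^k\delta^\alpha\geq\frac N2\delta^\alpha\gtrsim\Psi .\qedhere
\]
\end{proof}

\end{document}
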